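\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\bos}{\mathbf s}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{An elementary approach to homomorphisms between global Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be a complex simple Lie algebra and $A$ a ring of polynomials or Laurent polynomials. Bennett, Chari, Greenstein and Manning described the maps from a global Weyl module for $\lie g\otimes A$ to a tensor product of fundamental ones. They deduced, under suitable restrictions, that there are no non--zero maps between distinct global Weyl modules and that non--zero endomorphisms are injective. We give short proofs of these results in their full generality. The first follows from the Chinese remainder theorem. For the second, we replace the freeness theorem for global Weyl modules by an inequality which we prove using $\lie{sl}_2$--theory and Weyl's character formula.
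\end{abstract}
\maketitle

\section*{Introduction}
Let $\lie g$ be a finite--dimensional complex simple Lie algebra and $A$ a commutative unital $\bc$--algebra. The global Weyl modules $W_A(\lambda)$ of \cite{CP,FL} are the universal highest weight objects among the $\lie g\otimes A$--modules which are locally finite over $\lie g$. The highest weight space of $W_A(\lambda)$ is a commutative algebra $\ba_\lambda$, which acts on the whole module from the right. The following counterpart of Verma's theorem is due to Bennett, Chari, Greenstein and Manning \cite{BCGM}.

\begin{thm}\label{intro}
Let $\lie g$ be of type $A$ or $C$ and let $A$ be $\bc[t]$ or $\bc[t^{\pm1}]$. The $\ba_\lambda$--module $\Hom_{\lie g\otimes A}(W_A(\mu),W_A(\lambda))$ is zero if $\mu\ne\lambda$ and is isomorphic to $\ba_\lambda$ if $\mu=\lambda$. All its non--zero elements are injective.
\end{thm}

This is a special case of Theorem~\ref{hom} below, whose proof in \cite{BCGM} has two ingredients. The first is the main result of that paper (Theorem~\ref{tensor} below), on singular vectors in tensor products of fundamental global Weyl modules. It is obtained there by rebuilding these modules from local Weyl modules with a bialgebra structure on $A$, and then estimating degrees separately for polynomial and Laurent variables. We show that one application of the Chinese remainder theorem, over a field of fractions, is enough.

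The second ingredient is the theorem that $W_A(\lambda)$ is free over $\ba_\lambda$, which is quoted in \cite{BCGM} and lies much deeper. It has been proved with explicit bases in type $A$ \cite{CP,CL}, with presentations of affine Demazure modules in the simply laced case \cite{FoL}, and with crystals or global bases in general \cite{BN,Kas,Na}. The proof of Feigin and Makedonskyi \cite{FM} uses alcove paths in the quantum Bruhat graph, computations in each root system of rank two, and prior knowledge of the fundamental case. Freeness is also an input to Kato's geometric treatment \cite{Kat}. We use none of these results. We prove directly the one inequality that is needed, and freeness for the weights in question comes out as a by--product.

The closest earlier work is \cite{FM}. From it we take the plan of filtering a module for the Iwahori subalgebra so as to remove one fundamental weight at a time. The difference is that our filtrations are transported along simple reflections of the affine root system, so that each verification takes place in rank one. Further sources are indicated where they are used.

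The paper is arranged as follows. Section~\ref{s:def} fixes notation and Section~\ref{s:main} states the results. Section~\ref{s:alg} proves the known facts about $\ba_\lambda$ that we need. Theorems~\ref{tensor} and~\ref{hom} are proved in Sections~\ref{s:tensor} and~\ref{s:hom}. A reader who grants the results quoted in \cite{BCGM} needs only these two sections and Lemma~\ref{kill}. The inequality is proved in Section~\ref{s:local}.

\section{Global Weyl modules}\label{s:def}
This section collects the notation and the definitions.

\subsection{}
Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, with positive roots $\Phi^+$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $e_i,f_i,h_i$, $i\in I$. Let $P$ be the weight lattice, and let $P^+$ and $Q^+$ be the $\bz_+$--spans of the $\omega_i$ and of the $\alpha_i$. The highest root is $\theta$, and the invariant form satisfies $(\theta,\theta)=2$. The Weyl group $\cW$ has simple reflections $r_i$ and longest element $w_\circ$. For $\lambda\in P^+$, let $V(\lambda)$ be the simple $\lie g$--module of highest weight $\lambda$ and let $\Pi_\lambda$ be the convex hull of $\cW\lambda$.

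\subsection{}
The module $W_A(\lambda)$ is generated over $\lie g\otimes A$ by a vector $w_\lambda$ of weight $\lambda$, subject to
$$(\lie n^+\otimes A)w_\lambda=0,\qquad f_i^{\lambda(h_i)+1}w_\lambda=0,\quad i\in I.$$
The $e_i$ and $f_i$ act locally nilpotently on it, so it is locally finite over $\lie g$ and its weights lie in $\Pi_\lambda$. If a $\lie g\otimes A$--module $M$ is locally finite over $\lie g$, evaluation at $w_\lambda$ gives
\begin{equation}\label{univ}
\Hom_{\lie g\otimes A}(W_A(\lambda),M)\cong M_\lambda^{\lie n^+\otimes A}.
\end{equation}
Here the subscript denotes a weight space and the superscript denotes invariants.

The formula $(uw_\lambda)x=uxw_\lambda$ defines a right action of $\bu(\lie h\otimes A)$ commuting with $\lie g\otimes A$. Let $\ba_\lambda$ be the quotient of $\bu(\lie h\otimes A)$ by the annihilator of $w_\lambda$. Then $W_A(\lambda)_\lambda=w_\lambda\ba_\lambda$, and \eqref{univ} identifies the endomorphism algebra of $W_A(\lambda)$ with $\ba_\lambda$.

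\subsection{}\label{T}
Write $\lambda=\omega_{i_1}+\dots+\omega_{i_m}$. Put $R=A^{\otimes m}$, and for $a\in A$ let $a_j\in R$ be the copy of $a$ in the $j$th factor. Consider the $(\lie g\otimes A,R)$--bimodule
$$T(\lambda)=\bigotimes_{j=1}^m\big(V(\omega_{i_j})\otimes A\big)=V\otimes R,\qquad V=\bigotimes_{j=1}^mV(\omega_{i_j}),$$
where $(x\otimes a)(y\otimes b)=xy\otimes ab$ on each factor. Set $d_\lambda=\dim V$ and let $v\in V$ be the product of highest weight vectors. By \eqref{univ} there is a homomorphism
$$\varphi_\lambda:W_A(\lambda)\to T(\lambda),\qquad w_\lambda\mapsto v\otimes1 .$$
It intertwines the right actions through the algebra map
$$\sym:\bu(\lie h\otimes A)\to R,\qquad h_i\otimes a\mapsto\sum_{j\,:\,i_j=i}a_j.$$

\section{The main results}\label{s:main}

\subsection{}
Let $\cR_{k,\ell}=\bc[t_1^{\pm1},\dots,t_k^{\pm1},u_1,\dots,u_\ell]$. For $\bos=(s_i)\in\bz_+^I$, put $W_A(\bos)=\bigotimes_iW_A(\omega_i)^{\otimes s_i}$ and $\ba_\bos=\bigotimes_i\ba_{\omega_i}^{\otimes s_i}$.

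\begin{thm}[\cite{BCGM}]\label{tensor}
Let $A=\cR_{k,\ell}$ with $k+\ell>0$, let $\bos\in\bz_+^I$ and let $\mu\in P^+$. Then, as $\ba_\bos$--modules,
$$\Hom_{\lie g\otimes A}(W_A(\mu),W_A(\bos))\cong W_A(\bos)^{\lie n^+\otimes A}_\mu=\Big(\bigotimes_{i\in I}\big(W_A(\omega_i)^{\lie n^+\otimes A}\big)^{\otimes s_i}\Big)_\mu .$$
\end{thm}
The condition $k+\ell>0$ is implicit in \cite{BCGM}. For $A=\bc$ the equality already fails for the $\lie{sl}_2$--module $\bc^2\otimes\bc^2$.

\subsection{}
Let $I_0=\{i\in I:(\omega_i,\theta)=1\}$, the set of nodes whose coefficient in $\theta$ is $2/(\alpha_i,\alpha_i)$. Let $P_0^+$ be the $\bz_+$--span of the $\omega_i$, $i\in I_0$.

\begin{thm}[\cite{BCGM}]\label{hom}
Assume one of the following:
\begin{enumerate}
\item[(i)] $A$ is $\bc[t]$ or $\bc[t^{\pm1}]$, and $\mu\in P_0^+$;
\item[(ii)] $A=\cR_{k,\ell}$, $\lie g=\lie{sl}_{n+1}$ and $\mu\in\bz_+\omega_1$.
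\end{enumerate}
Then $\Hom_{\lie g\otimes A}(W_A(\lambda),W_A(\mu))=0$ for every $\lambda\in P^+$ other than $\mu$, and every non--zero endomorphism of $W_A(\mu)$ is injective.
\end{thm}
In types $A$ and $C$ we have $I_0=I$, so Theorem~\ref{intro} follows.

\subsection{}\label{bound}
For $A=\bc[t]$, both $W_A(\mu)$ and $\ba_\mu$ are $\bz_+$--graded by powers of $t$. The graded local Weyl module is $W_{\rm loc}(\mu)=W_A(\mu)/W_A(\mu)\ba_\mu^{>0}$. The inequality mentioned in the introduction is the following.
\begin{prop}
For $\mu\in P_0^+$ we have $\dim W_{\rm loc}(\mu)\le d_\mu$.
\end{prop}

\section{The algebra \texorpdfstring{$\ba_\lambda$}{A}}\label{s:alg}
In this section $A$ is arbitrary. Let $\Gamma^m\subset A^{\otimes m}$ be the algebra of symmetric tensors. It is spanned by the elements $a^{\otimes m}$, so by Newton's identities it is generated by the power sums $a_1+\dots+a_m$, $a\in A$. In this way we regard $\Gamma^m$ as a quotient of the symmetric algebra $S(A)$.

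\subsection{}\label{vector}
The first statement is due to Feigin and Loktev \cite{FL}.
\begin{prop}
If $\lie g=\lie{sl}_{n+1}$ and $\lambda=m\omega_1$, then $\varphi_\lambda$ is injective.
\end{prop}
\begin{proof}
Let $E_{ij}$, $0\le i,j\le n$, be the matrix units, let $E$ be the identity matrix and let $W=W_A(\lambda)$. Make $E\otimes a$ act on $W$ by the right action of $h_1\otimes a$. Then $\varphi_\lambda$ is a map of $\lie{gl}_{n+1}\otimes A$--modules. For weight reasons $W_\lambda$ is killed by $E_{ij}\otimes A$ when $i\ne j$ and $j\ge1$. It is also killed by the commutators of these elements and by $(E-h_1)\otimes A$, hence by $E_{jj}\otimes A$ for $j\ge1$. Thus $W$ is generated from $W_\lambda$ by the commuting operators $E_{j0}\otimes a$, $j\ge1$.

Let $\nu=(\nu_0,\dots,\nu_n)$ be a weight of $W$. Applying these operators gives a surjection
$$\Gamma^{\nu_1}\otimes\dots\otimes\Gamma^{\nu_n}\otimes W_\lambda\to W_\nu ,$$
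under which $E_{jj}\otimes a$, $j\ge1$, corresponds to multiplication by the power sum of $a$ in $\Gamma^{\nu_j}$. This has two consequences. First, since $W_\lambda=\bu(E\otimes A)w_\lambda$, the vector $y=\prod_{j\ge1}E_{j0}^{\nu_j}w_\lambda$ generates $W_\nu$ under the $E_{jj}\otimes A$, $j\ge0$. Second, for $j\ge1$ we have $\nu_j\ge0$ and the algebra $\bu(E_{jj}\otimes A)=S(A)$ acts on $W_\nu$ through $\Gamma^{\nu_j}$. The latter holds for every $\nu$, so conjugation by the Weyl group extends it to $j=0$. Therefore
$$W_\nu=(\Gamma^{\nu_0}\otimes\dots\otimes\Gamma^{\nu_n})\,y.$$
Let $\epsilon_0,\dots,\epsilon_n$ be the standard basis of $V(\omega_1)$. For $c\in\Gamma^{\nu_0}\otimes\dots\otimes\Gamma^{\nu_n}\subset R$, the coefficient of $\epsilon_0^{\otimes\nu_0}\otimes\dots\otimes\epsilon_n^{\otimes\nu_n}$ in $\varphi_\lambda(cy)$ is $\nu_1!\cdots\nu_n!\,c$. Hence $\varphi_\lambda$ is injective on $W_\nu$.
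\end{proof}

\subsection{}\label{alg}
We return to an arbitrary $\lie g$, and recover the description of $\ba_\lambda$ given in \cite{CP,CFK}.
\begin{cor}
The map $\sym$ identifies $\ba_\lambda$ with the subalgebra $\bigotimes_i\Gamma^{\lambda(h_i)}$ of $R$. In particular $\ba_{\omega_i}=A$.
\end{cor}
\begin{proof}
The image of $\sym$ is the stated subalgebra, and applying $\varphi_\lambda$ shows that the annihilator of $w_\lambda$ lies in $\ker\sym$. Conversely, $\ker\sym$ is generated by its intersections with the algebras $\bu(h_i\otimes A)$. Over the $i$th copy of $\lie{sl}_2\otimes A$, the vector $w_\lambda$ generates a quotient of a global Weyl module. So these intersections kill $w_\lambda$, by Proposition~\ref{vector} with $n=1$.
\end{proof}

\subsection{}\label{kill}
Put $B=A\otimes\ba_\lambda$. The left and right actions combine to an action of $\lie g\otimes B$ on $W_A(\lambda)$. For $a\in A$ set
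$$\pi_a=\prod_{j=1}^m(a\otimes1-1\otimes a_j)\in B.$$
The use of the highest root in the next proof follows \cite{CFK,BCGM}.
\begin{lem}
Let $N$ be the height of $\theta$. Then $\lie g\otimes\pi_a^NB$ annihilates $W_A(\lambda)$. If $A$ is a finitely generated algebra, then $W_A(\lambda)$ is a finitely generated $\ba_\lambda$--module.
\end{lem}
\begin{proof}
The element $\pi_a$ vanishes when $a\otimes 1$ is replaced by any $1\otimes a_j$, so $\lie g\otimes\pi_aB$ annihilates $T(\lambda)$. For $\lie{sl}_2$ it therefore annihilates $W_A(\lambda)$, by Proposition~\ref{vector}. For general $\lie g$, the corresponding element for the $i$th copy of $\lie{sl}_2$ divides $\pi_a$, and so $(f_i\otimes\pi_aB)w_\lambda=0$ for all $i$. Taking commutators gives $(\lie g_{-\theta}\otimes\pi_a^NB)w_\lambda=0$. Since $[\lie g_{-\theta},\lie n^-]=0$ and $W_A(\lambda)=\bu(\lie n^-\otimes A)w_\lambda\ba_\lambda$, the space $\lie g_{-\theta}\otimes\pi_a^NB$ acts as zero. So does the ideal which it generates, and this is $\lie g\otimes\pi_a^NB$.

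Now let $a$ run over a finite set of generators of $A$. Each $\pi_a^N$ is monic in $a\otimes1$, so $\lie n^-\otimes B$ acts through a quotient which is finitely generated over $\ba_\lambda$. As there are finitely many weights, products of elements of $\lie n^-\otimes B$ of bounded length, applied to $w_\lambda\ba_\lambda$, span $W_A(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{tensor}}\label{s:tensor}
Throughout this section $A=\cR_{k,\ell}$ with $k+\ell>0$, and $a\in A$ is a fixed non--constant element. Let $K$ be the field of fractions of $R=A^{\otimes m}$.

\subsection{}\label{sep}
The following is the usual interpolation argument for evaluation modules, carried out at the generic point.
\begin{prop}
Let $M_1,\dots,M_m$ be $(\lie g\otimes A,A)$--bimodules. Suppose that each embeds in a free $A$--module and is annihilated by $\lie g\otimes(a\otimes1-1\otimes a)^N(A\otimes A)$ for some $N$. Let $\rho_j$ be the action of $\lie g\otimes A$ on the $j$th factor of $M=\bigotimes_jM_j$, and let $\rho=\sum_j\rho_j$. Then, on $M\otimes_RK$, each operator $\rho_j(x\otimes b)$ lies in the $K$--span of $\rho(x\otimes A)$. Moreover
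$$M^{\lie n^+\otimes A}=M_1^{\lie n^+\otimes A}\otimes\dots\otimes M_m^{\lie n^+\otimes A}.$$
\end{prop}
\begin{proof}
The elements $a_1,\dots,a_m\in K$ are distinct. Hence there are polynomials $p_j\in K[z]$ with $p_j\equiv\delta_{jl}$ modulo $(z-a_l)^N$ for all $l$. Extend the actions $K$--linearly to $\lie g\otimes A\otimes K$. Then $\rho_l$ vanishes on the multiples of $(a\otimes1-1\otimes a_l)^N$, and so
$$\rho_j(x\otimes b)=\rho(x\otimes b\,p_j(a)).$$
Since $M$ embeds in a free $R$--module, it embeds in $M\otimes_RK$. A vector of $M$ is therefore killed by $\rho(\lie n^+\otimes A)$ if and only if it is killed by every $\rho_j(\lie n^+\otimes A)$. This is the last assertion.
\end{proof}

\subsection{}
By \eqref{univ}, Theorem~\ref{tensor} follows once we know that Proposition~\ref{sep} applies to the modules $W_A(\omega_i)$. Lemma~\ref{kill} gives the annihilation hypothesis and shows that $W_A(\omega_i)$ is finitely generated over $A$. A finitely generated torsion--free module over a domain embeds in a free module, so it remains to exclude torsion.

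The torsion submodule is finitely generated, so its annihilator $J\subset A$ is non--zero. Every automorphism of $A$ preserves the defining relations of $W_A(\omega_i)$. It thus induces a semilinear bijection of this right $A$--module, and hence preserves $J$. Rescalings of the $t_j$ and translations of the $u_j$ act transitively on the maximal ideals of $A$. If $J$ were proper it would lie in all of them, and would be zero. So $J=A$, and the theorem is proved.\qed

\section{Proof of Theorem \ref{hom}}\label{s:hom}

\subsection{}\label{embed}
If $A=\bc$ then $W_A(\mu)=V(\mu)$ and there is nothing to prove. Otherwise the theorem is a consequence of the following.
\begin{prop}
Under the hypotheses of Theorem~\ref{hom}, the map $\varphi_\mu$ is injective.
\end{prop}
Indeed, Proposition~\ref{sep} applies to the factors $V(\omega_{i_j})\otimes A$ of $T(\mu)$ and gives $T(\mu)^{\lie n^+\otimes A}=v\otimes R$. Hence all of $W_A(\mu)^{\lie n^+\otimes A}$ has weight $\mu$, and the vanishing follows from \eqref{univ}. A non--zero endomorphism of $W_A(\mu)$ is multiplication by a non--zero element of $\ba_\mu\subset R$. It is injective because $T(\mu)$ is free over the domain $R$.

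\subsection{}
We now prove Proposition~\ref{embed}. Case (ii) is Proposition~\ref{vector}, so assume (i).

We claim that $W_A(\mu)$ is generated over $\ba_\mu$ by $d=d_\mu$ elements $y_1,\dots,y_d$. For $A=\bc[t]$ this follows from Proposition~\ref{bound} and the graded Nakayama lemma. For $A=\bc[t^{\pm1}]$, the element $\pi_t^N$ is a polynomial in $t$ whose constant term is a unit of $\ba_\mu$. Hence $B=\ba_\mu[t]+\pi_t^NB$, and Lemma~\ref{kill} gives $W_A(\mu)=\bu(\lie g\otimes\bc[t])w_\mu\ba_\mu$. The images of the generators of $W_{\bc[t]}(\mu)$ therefore generate $W_A(\mu)$.

By Proposition~\ref{sep}, the $K$--span of the image of $\varphi_\mu$ in $V\otimes K$ is stable under the action of $\lie g$ on each factor of $V$ separately. It contains $v$, so it is the whole $d$--dimensional space. The vectors $\varphi_\mu(y_1),\dots,\varphi_\mu(y_d)$ span this space and are thus linearly independent over $K$. Since $\ba_\mu\subset K$, the $y_j$ form a basis of $W_A(\mu)$ over $\ba_\mu$ and $\varphi_\mu$ is injective.\qed

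\section{Local Weyl modules}\label{s:local}
It remains to prove Proposition~\ref{bound}. We place $W_{\rm loc}(\mu)$ in a family of modules $M_\mu(\sigma)$, $\sigma\in\cW$, for the Iwahori subalgebra. For $\mu=\lambda+\omega$, with $\omega$ fundamental, we then cut each $M_\mu(\sigma)$ into at most $\dim V(\omega)$ pieces, each a quotient of some $M_\lambda(\tau)$ up to a shift of weights.

\subsection{}\label{arrows}
Put $\alpha_0=-\theta$ and let $r_0\in\cW$ be the reflection in $\theta$. Choose an $\lie{sl}_2$--triple $e_0,f_0,h_0$ with $e_0\in\lie g_{-\theta}\otimes t$ and $f_0\in\lie g_\theta\otimes t^{-1}$. Define subalgebras of $\lie g\otimes\bc[t^{\pm1}]$ by
$$\lie b=\lie h\oplus\lie n^+\oplus(\lie g\otimes t\bc[t]),\qquad\lie p_i=\lie b\oplus\bc f_i,\quad i\in I\cup\{0\}.$$
From now on all modules have weights in $P$ and are $\bz$--graded compatibly with the powers of $t$. Shifts of this grading are ignored.

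Draw an \emph{arrow} $\sigma\to r_i\sigma$ whenever $i\in I\cup\{0\}$ and $\sigma^{-1}\alpha_i\in\Phi^+$. The following is well known (cf.~\cite{AK}).
\begin{lem}
Every element of $\cW$ can be reached from $w_\circ$ along arrows.
\end{lem}
\begin{proof}
A reduced word, read from the right, gives a path from $1$ to any element. So it suffices to reach $1$. Let $C\subset\lie h_{\mathbf R}$ be the fundamental alcove. Choose $x$ in the affine Weyl group, with linear part $\bar x=w_\circ$, such that $xC-C$ lies in the open dominant chamber. A generic segment from $C$ to $xC$, with direction $y$, visits alcoves $x_0C=C,x_1C,\dots,xC$. If it leaves $x_jC$ through the wall of type $i$, then $\bar x_{j+1}=\bar x_jr_i$ and $(\bar x_j\alpha_i)(y)<0$, so that $\bar x_j\alpha_i$ is a negative root. Hence the elements $\bar x_j^{-1}w_\circ$ form a path from $w_\circ$ to $1$.
\end{proof}

\subsection{}\label{types}
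Say that a $\lie b$--module $M$ has \emph{type} $(\xi,S)$ if its weights lie in the set $S$, it is generated by $M_\xi$, and $\dim M_\xi\le1$. Types pass to quotients, and the zero module has every type.

Let $\lambda\in P^+$ and $\sigma\in\cW$. Put $\lie a=(\lie h\oplus\bigoplus_{\alpha\in\Phi^+}\lie g_{\sigma\alpha})\otimes\bc[t^{\pm1}]$, and extend $\sigma\lambda$ from $\lie h$ to a character of $\lie a$ which vanishes on the root spaces and in non--zero degrees. Let $Z_\lambda(\sigma)$ be the $\lie b$--module induced from this character of $\lie b\cap\lie a$, with generator $z$. Let $M_\lambda(\sigma)$ be its largest quotient with weights in $\Pi_\lambda$.

By the PBW theorem $M_\lambda(\sigma)$ has type $(\sigma\lambda,\Pi_\lambda)$. Every module of this type is a quotient of $M_\lambda(\sigma)$, since its generator is killed by $\lie h\otimes t\bc[t]$ for degree reasons, and by the root spaces in $\lie b\cap\lie a$ for weight reasons. These modules are a version of the generalized Weyl modules of \cite{FM}. Defining modules by a bound on their weights goes back to \cite{Po,vdK} (see also \cite{FKMO}), and part (ii) below reflects the use of Demazure functors in \cite{Kat}.

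\begin{lem}
\begin{enumerate}
\item[(i)] The module $M_\lambda(w_\circ)$ is the quotient of $Z_\lambda(w_\circ)$ by the relations $e_j^{1-w_\circ\lambda(h_j)}z=0$, $j\in I$. The action on it extends to $\lie g\otimes\bc[t]$.
\item[(ii)] For an arrow $\sigma\to r_i\sigma$, the action on $M=M_\lambda(r_i\sigma)$ extends to $\lie p_i$. The $\lie b$--submodule $M'=\bu(\lie b)M_{\sigma\lambda}$ is a quotient of $M_\lambda(\sigma)$ and generates $M$ over $\lie p_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(\tau,\lie q,J)$ be $(w_\circ,\lie g\otimes\bc[t],I)$ in case (i) and $(r_i\sigma,\lie p_i,\{i\})$ in case (ii). With $\lie a$ defined by $\tau$ we have $\lie q=\lie b+(\lie q\cap\lie a)$. So $Z_\lambda(\tau)$ is also the $\lie q$--module induced from $\lie q\cap\lie a$. The vectors $e_j^{1-\tau\lambda(h_j)}z$, $j\in J$, have weights outside $\Pi_\lambda$ and are killed by all $f_l$, $l\in J$. Hence the $\lie b$--submodule which they generate is $\lie q$--stable. The quotient $Z'$ by this submodule maps onto $M_\lambda(\tau)$, and the $e_j,f_j$, $j\in J$, act locally nilpotently on $Z'$. In case (i) it follows that the weights of $Z'$ lie in $\Pi_\lambda$, and we are done.

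In case (ii), let $Y\subset Z'$ be the sum of the simple $(\lie h+\bc e_i+\bc f_i)$--submodules having a weight outside $\Pi_\lambda$. Since $\Pi_\lambda$ is convex and $r_i$--stable, the lowest weight of each of them is outside $\Pi_\lambda$. So $Y$ maps to zero in $M$, and $M=Z'/\bu(\lie b)Y=Z'/\bu(\lie p_i)Y$. Finally, a power of $f_i$ maps $M_{\sigma\lambda}$ bijectively onto $M_{r_i\sigma\lambda}$, which gives the assertions about $M'$.
\end{proof}

\subsection{}\label{leibniz}
Fix $i\in I\cup\{0\}$ and drop it from the notation $e,f,h,\alpha,r,\lie p$. For $\tau\in\cW$, label the elements of $\{\tau,r\tau\}$ as $\tau^+,\tau^-$ so that $\tau^+\to\tau^-$ is an arrow. For $\lambda\in P^+$ we then have $\pm\tau^\pm\lambda(h)\ge0$, and $\tau^\pm\lambda\pm j\alpha\notin\Pi_\lambda$ for $j>0$.

Let $X$ be a $\lie p$--module with finitely many weights, generated by a $\lie b$--submodule $X'$. We have $\bu(\lie p)=\bc[f]\bu(\lie b)=\bu(\lie b)\bc[f]$, so $\lie{sl}_2$--theory gives the following.
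\begin{enumerate}
\item[(a)] If $X'_{\xi+j\alpha}=0$ for all $j>0$, then $X_\xi=X'_\xi$, $\dim X_{r\xi}=\dim X'_\xi$, and $X_{r\xi-j\alpha}=0$ for all $j>0$.
\item[(b)] Let $x\in X_\xi$. If $fx=0$ then $\bu(\lie p)x=\bu(\lie b)x$. If $ex=0$ then $\bu(\lie p)x=\bu(\lie b)x'$ for some $x'\in X_{r\xi}$.
\item[(c)] A filtration $(X'_j)$ of $X'$ gives a filtration $X_j=\bu(\lie p)X'_j$ of $X$, and $X_j/X_{j-1}$ is generated over $\lie p$ by the image of $X_j'/X_{j-1}'$.
\end{enumerate}

Fix $\lambda\in P^+$. For $\gamma\in P$ and $\tau\in\cW$, abbreviate the type $(\gamma+\tau\lambda,\gamma+\Pi_\lambda)$ to $[\gamma,\tau]$. A module of this type is a quotient of $M_\lambda(\tau)$ tensored with the character $\gamma$ of $\lie b$. The next lemma is a module form of the Leibniz rule for Demazure operators (compare \cite{PR,Ma}).

\begin{lem}
Suppose that $X'$ has type $[\gamma,\tau]$, and put $c=\gamma(h)$. If $c<0$ and $\tau=\tau^-$, then $X=0$. If $c\ge0$, then $X$ has a filtration by $\lie b$--submodules with successive quotients of types
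$$[\gamma-j\alpha,\tau]\quad(0\le j<c),\qquad[\gamma-c\alpha,\tau^-].$$
The first term of this filtration is $X'$ if $c>0$ or $\tau=\tau^-$.
\end{lem}
\begin{proof}
Put $X^j=\sum_{0\le l\le j}f^lX'$. These are $\lie b$--submodules. As $\lie p/\lie b$ is the character $-\alpha$ of $\lie b$, the quotient $X^j/X^{j-1}$ has type $[\gamma-j\alpha,\tau]$. Let $x$ be the generator of $X'$. Note that (a) applies to $\xi=\gamma+\tau^+\lambda$, and that $r\xi=\gamma-c\alpha+\tau^-\lambda$.

If $\tau=\tau^-$, then (a) gives $f^jx=0$ for all $j\ge0$ with $j>c$. So $X=\bu(\lie b)\bc[f]x=X^c$, which is zero if $c<0$.

If $\tau=\tau^+$ and $c\ge 0$, then $ex=0$. By (a) and (b), the space $X_{r\xi}$ has dimension at most one and generates $X$ over $\lie b$. A weight $\zeta$ of $X/X^{c-1}$ lies in $r\gamma+\Pi_\lambda-\bz_+\alpha$. Since $r\zeta$ is a weight of $X$, we also have $\zeta\in r\gamma+\Pi_\lambda+\bz_+\alpha$. By convexity $\zeta\in r\gamma+\Pi_\lambda$, so $X/X^{c-1}$ has type $[r\gamma,\tau^-]$.
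\end{proof}

\subsection{}\label{atoms}
Now let $\mu=\lambda+\omega$, where $\omega$ is a fundamental weight in $P_0^+$. Call a $\lie b$--module a \emph{$\tau$--atom} if it has type $(\tau\mu,\Pi_\mu)$ and has no weight $\kappa\mu$ with $\kappa\in\cW$, $\kappa\omega\ne\tau\omega$. Our first filtration is the following.

\begin{prop}
Each $M_\mu(\sigma)$ has a filtration whose quotients are $\tau$--atoms, for elements $\tau$ such that the weights $\tau\omega$ are pairwise distinct.
\end{prop}
\begin{proof}
Call a module with such a filtration \emph{good}. Quotients of good modules are good. We claim that, in the setting of \S\ref{leibniz}, if $X$ has weights in $\Pi_\mu$ and $X'$ is good, then $X$ is good.

Suppose first that $X'$ is a $\tau$--atom, and put $\eta=\tau\omega$. By (a), for all $\kappa\in\cW$ we have
$$X_{\kappa^+\mu}\subset X',\qquad X_{\kappa^\pm\mu}=0\ \text{ unless }\ \kappa^+\omega=\eta .$$
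If $\eta(h)<0$, all these spaces vanish and so $X=0$. If $\eta(h)\ge0$ and $\tau=\tau^-$, then $X=X'$ by (b). If $\tau=\tau^+$, then $X_{r\tau\mu}$ has dimension at most one and generates $X$ over $\lie b$. In this case $X$ is an $r\tau$--atom if $\eta(h)=0$, and $X/X'$ is an $r\tau$--atom if $\eta(h)>0$.

For a general good $X'$ we apply this to each quotient in (c). A label $\eta$ is deleted, kept, or replaced by $\eta$ and $r\eta$, according as $\eta(h)$ is negative, zero or positive. The labels remain distinct, which proves the claim.

Consider the $\lie g\otimes\bc[t]$--module $M=M_\mu(w_\circ)$. By $\cW$--symmetry the spaces $M_{\kappa\mu}$ all lie in the same degree. In that degree $\bu(\lie b)M_\mu$ contains only $M_\mu$, so it is a $1$--atom. For an arrow $\kappa\to r_i\kappa$ with $i\in I$, (b) gives $\bu(\lie b)M_{r_i\kappa\mu}=\bu(\lie p_i)M_{\kappa\mu}$. Following a reduced word for $w_\circ$, we find that $M$ is good. By Lemmas~\ref{arrows} and~\ref{types}(ii), so is every $M_\mu(\sigma)$.
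\end{proof}

\subsection{}\label{delta}
Let $\Delta(\sigma)$ be the quotient of $M_\mu(\sigma)$ by the submodule generated by the weight spaces of weights $\kappa\mu$ with $\kappa\omega\ne\sigma\omega$. Every $\sigma$--atom is a quotient of $\Delta(\sigma)$.

\begin{lem}
\begin{enumerate}
\item[(i)] The module $\Delta(w_\circ)$ has type $[w_\circ\omega,w_\circ]$.
\item[(ii)] For an arrow $\sigma\to r\sigma$ there is a $\lie p$--module $X$ with finitely many weights, generated by a quotient $X'$ of $\Delta(\sigma)$, such that $\Delta(r\sigma)$ is a quotient of $X$. If $\sigma\omega(h)>0$, it is a quotient of $X/X'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $x$ be the generator and let $j\in I$. If $w_\circ\omega(h_j)=0$, the weight of $e_j^{1-w_\circ\lambda(h_j)}x$ lies outside $\Pi_\mu$. Otherwise $w_\circ\omega(h_j)=-1$ and this weight is $r_jw_\circ\mu$, with $r_jw_\circ\omega\ne w_\circ\omega$. In both cases the vector is zero. Now shift the weights by $-w_\circ\omega$ and apply Lemma~\ref{types}(i).

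(ii) Let $M=M_\mu(r\sigma)$ and $M'$ be as in Lemma~\ref{types}(ii), and let $L$ be the kernel of $M\to\Delta(r\sigma)$. If $\sigma\omega(h)>0$, then $\sigma\omega\ne r\sigma\omega$ and so $M'\subset L$. Let $X$ be the quotient of $M$ by the $\lie p$--submodule generated by all $M'_{\kappa\mu}$ with $\kappa\omega\ne\sigma\omega$. The image $X'$ of $M'$ in $X$ is a $\sigma$--atom. It remains to check that $\bu(\lie p)M'_{\kappa\mu}\subset L$ for these $\kappa$, and we use (b).

If $\kappa=\kappa^+$, this module is contained in $\bu(\lie b)M_{r\kappa\mu}$, which lies in $L$ because $r\kappa\omega\ne r\sigma\omega$. If $\kappa=\kappa^-$, it equals $\bu(\lie b)M'_{\kappa\mu}$, which lies in $L$ because either $r\sigma\omega=\sigma\omega$ or $M'\subset L$.
\end{proof}

\subsection{}\label{adm}
The hypothesis $(\omega,\theta)=1$ enters only through the bounds
\begin{equation}\label{small}
|\tau\omega(h_0)|\le1,\qquad|\tau\omega(h_i)|\le2\qquad(\tau\in\cW,\ i\in I).
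\end{equation}
To see them, note that $|(\tau\omega,\beta)|\le(\omega,\theta)=1$ for every root $\beta$, and that $(\beta,\beta)\ge1$ outside type $G_2$. In type $G_2$ the weight $\omega$ is a short root, and the second bound is the Cauchy--Schwarz inequality.

Call a filtration of $\Delta(\sigma)$ \emph{admissible} if its quotients are assigned types $[\gamma,\tau]$, with pairwise distinct $\gamma$, such that
\begin{equation}\label{admissible}
2\gamma=\sigma\omega+\tau\omega,\qquad\gamma-\sigma\omega\in Q^+ .
\end{equation}
Zero quotients are allowed. The pairs $(\sigma\omega,\tau\omega)$ are modelled on the admissible pairs of Lakshmibai and Seshadri \cite{LS}. The \emph{symbol} of the filtration is the sum of the elements $e^\gamma$ in the group ring $\bz[P]$.

For $i\in I$ let $D_iF=(F-e^{-\alpha_i}r_iF)/(1-e^{-\alpha_i})$ be the Demazure operator on $\bz[P]$. Thus $D_ie^\gamma=\sum_{0\le j\le\gamma(h_i)}e^{\gamma-j\alpha_i}$ whenever $\gamma(h_i)\ge-1$. Put $\bar D_i=D_i-1$.

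\begin{lem}
Let $\sigma\to r_i\sigma$ be an arrow. If $\Delta(\sigma)$ has an admissible filtration with symbol $F$, then $\Delta(r_i\sigma)$ has an admissible filtration. For $i\in I$ its symbol can be taken to be $D_iF$ if $\sigma\omega(h_i)=0$, and $\bar D_iF$ if $\sigma\omega(h_i)>0$.
\end{lem}
\begin{proof}
Put $p=\sigma\omega(h)\ge0$ and take $X$, $X'$ from Lemma~\ref{delta}(ii). Filter $X$ as in (c), refine each quotient by Lemma~\ref{leibniz}, and pass to $\Delta(r\sigma)$. When $p>0$ the image of $X'$ is zero, so we discard the first term of each refinement.

Consider a quotient of type $[\gamma,\tau]$, and put $q=\tau\omega(h)$ and $\beta=\gamma-\sigma\omega$. Then $c=\gamma(h)=(p+q)/2$, so $p\equiv q\pmod 2$. If $q<0$ then $\tau=\tau^-$, and by \eqref{small} either $p=0$ and $c=-1$, or $p>0$ and $c=0$. Such a quotient contributes nothing. The remaining cases are as follows.
$$
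\begin{array}{c|l|l|l}
(p,q)&\text{new types }[\gamma',\tau']&\tau'\omega&\gamma'-r\sigma\omega\\ \hline
(0,0)&[\gamma,\tau^-]&\tau\omega&\beta\\
(1,1)&[\gamma-\alpha,\tau^-]&r\tau\omega&\beta\\
(2,0)&[\gamma-\alpha,\tau^-]&\tau\omega&\beta+\alpha\\
(0,2)&[\gamma,\tau],\ [\gamma-\alpha,\tau^-]&\tau\omega,\ r\tau\omega&\beta,\ \beta-\alpha\\
(2,2)&[\gamma-\alpha,\tau],\ [\gamma-2\alpha,\tau^-]&\tau\omega,\ r\tau\omega&\beta+\alpha,\ \beta
\end{array}
$$
In each row $2\gamma'=r\sigma\omega+\tau'\omega$. By \eqref{small} the last three rows occur only for $i\in I$. In the row $(0,2)$ we have $\beta(h)=1$, so $\alpha$ occurs in $\beta$. Hence the last column lies in $Q^+$. Distinct weights $\tau\omega$ with $q\ge0$ lie in distinct $r$--orbits, so the $\tau'\omega$, and with them the $\gamma'$, are pairwise distinct. The symbol can be read off from the second column.
\end{proof}
If $\omega$ is minuscule, as it always is in type $A$, only the first two rows occur and each $\Delta(\sigma)$ consists of a single piece.

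\subsection{}
To count the pieces we use Weyl's character formula in its operator form \cite{De}: the idempotents $D_i$ satisfy the braid relations, and $D_{w_\circ}e^\omega=\ch V(\omega)$. We also use the standard facts about the $0$--Hecke algebra that the $\bar D_i$ satisfy the braid relations as well, and that $D_{w_\circ}=\sum_{u\in\cW}\bar D_u$ (see \cite{St}). Here $D_u$ and $\bar D_u$ denote products along a reduced word for $u$.

Let $\cW_\omega$ be the stabilizer of $\omega$, and let $\cW^\omega$ be the set of shortest representatives of $\cW/\cW_\omega$. Since $\bar D_ie^\omega=0$ for $r_i\in\cW_\omega$, $i\in I$, we obtain
\begin{equation}\label{weyl}
\sum_{u\in\cW^\omega}\bar D_ue^\omega=\ch V(\omega).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{bound}]
By Lemma~\ref{delta}(i), the module $\Delta(w_\circ)$ has an admissible filtration. By Lemmas~\ref{arrows} and~\ref{adm}, so does $\Delta(1)$. For $\sigma=1$ the conditions \eqref{admissible} force $\gamma=\omega$, because $\omega-\tau\omega\in Q^+$. Thus $\Delta(1)$ has an admissible filtration with symbol $e^\omega$.

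Given $\sigma\in\cW$, write $\sigma=uy$ with $u\in\cW^\omega$ and $y\in\cW_\omega$. Reduced words give a path from $1$ to $y$ and on to $uy$. Each arrow in the first part fixes the image of $\omega$, and each arrow in the second part moves it. By Lemma~\ref{adm}, the module $\Delta(\sigma)$ has an admissible filtration with symbol $\bar D_ue^\omega$.

The atoms in Proposition~\ref{atoms} belong to distinct cosets $u\cW_\omega$. So by \eqref{weyl}, each $M_\mu(\sigma)$ has a filtration with at most $\dim V(\omega)$ quotients, each of some type $[\gamma,\tau]$. Therefore
$$\max_{\sigma\in\cW}\dim M_{\lambda+\omega}(\sigma)\le\dim V(\omega)\cdot\max_{\tau\in\cW}\dim M_\lambda(\tau).$$
Since $\dim M_0(\sigma)\le1$, induction gives $\dim M_\mu(\sigma)\le d_\mu$ for all $\mu\in P_0^+$.

Finally, $W_{\rm loc}(\mu)$ has weights in $\Pi_\mu$ and is generated by its one--dimensional weight space of weight $w_\circ\mu$. This space is killed by $\lie n^-$, so it already generates $W_{\rm loc}(\mu)$ over $\lie b$. Hence $W_{\rm loc}(\mu)$ is a quotient of $M_\mu(w_\circ)$, and the proof is complete.
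\end{proof}

\end{document}
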